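\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\CW}{\mathfrak{C}^{\mathbf{W}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathbf{ev}}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\ho}{ho}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
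\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{A proper model structure for Grothendieck weak $n$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lanari showed that adding left and right inverses to a coherator for weak $3$-categories produces a coherator for $3$-groupoids, whose models form a semi-model category. We prove that this recipe produces a coherator for $n$-groupoids for every $1\leq n\leq\infty$. Thus a weak $n$-category whose cells are weakly invertible is always a Grothendieck $n$-groupoid.

For an arbitrary coherator, we then show that the canonical structure on $n$-groupoids is a proper Quillen model structure, in which pushouts of pairs of monomorphisms are homotopy pushouts. Lastly, we prove that it is monoidal if and only if $n\leq 2$. For $n\geq 3$ it cannot be enriched over any monoidal model category, and it has no right adjoint path object functor.
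\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Gr}, Grothendieck defined weak $\infty$-groupoids as globular sets with operations indexed by a \emph{coherator}, and predicted that they describe all homotopy types (see \cite{Ma} for a precise account). A second definition, going back to Batanin \cite{Ba}, starts from weak $\infty$-categories and asks that all cells be invertible. The two impose different coherence conditions. The first provides a cell between any two parallel expressions built from composites and inverses. The second does so only for expressions in which no inverse occurs.

Lanari compared the two notions in dimension three. To a coherator $\fC$ for $n$-categories he associates the theory $\CW$ in which every cell has a chosen left and right inverse. His main result \cite[Theorem 4.10]{La2} says that, for $n=3$, this is a coherator for groupoids and its models carry a cofibrantly generated semi-model structure. For larger $n$ he reduced both claims to the construction of a path functor, and recorded the comparison as an open problem \cite[Remark 4.11]{La2}; see also \cite{La1}.

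Henry \cite{He} and Henry--Lanari \cite{HL} showed that the semi-model structure implies the homotopy hypothesis, and conditional results on the full model structure appear in \cite{Ta}. Recently, the preprint \cite{OA} proved Henry's pushout conjecture, and with it the existence of the semi-model structure for every coherator for $\infty$-groupoids. That theorem assumes that the theory is contractible, which is the point at issue for $\CW$, and it concerns pushouts of cellular objects only.

We prove three results, valid for $1\leq n\leq\infty$.
\begin{enumerate}
\item For every coherator $\fC$ for $n$-categories, $\CW$ is a coherator for $n$-groupoids (Theorem~\ref{thm:CW}).
\item For every coherator for $n$-groupoids, and in particular for $\CW$, the canonical structure is a \emph{proper} Quillen model structure. Every pushout of two monomorphisms is a homotopy pushout (Theorem~\ref{thm:model}).
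\item This model structure is symmetric monoidal if $n\leq2$. If $n\geq3$ it is not enriched over any monoidal model category, so it is neither simplicial nor monoidal (Theorem~\ref{thm:threshold}).
\end{enumerate}
The last result shows that the Gray tensor product anticipated in \cite[Appendix B]{La2} cannot make $\infty$-groupoids into a monoidal model category. It also shows that the path functor of \cite{La2}, which comes without natural constant paths, cannot be equipped with them.

Section~\ref{sec:background} fixes conventions and describes the cells of freely generated models. In Section~\ref{sec:recognition} we prove the first result by adding inverses one dimension at a time, from the top down. The idea of a descending induction with cylinders that are constant in low dimensions is due to \cite{OA}, and the way a path functor yields the pushout lemma comes from \cite[Lemma 3.4]{La2}. The new ingredient is a path functor modelled on the twisted arrow category. Its operations can be defined without inverses, so it is available before contractibility is known.

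Section~\ref{sec:model} proves the second result by means of a resolution in the spirit of Boardman and Vogt \cite{BV}. The twisted path functor is constructed in Section~\ref{sec:constructions}. The third result is proved in Section~\ref{sec:path}. Its closest precedent is the theorem of Bourke and Gurski \cite{BG1} that Gray-categories do not form a monoidal model category. Our obstruction is different, and comes from the freeness of the $2$-dimensional operations.

\section{Background}\label{sec:background}

We follow the terminology of \cite[Section 2]{La2}. We write $D_j$ for the $j$-globe, $S^{j-1}$ for its boundary, and $\sigma,\tau\colon D_j\to D_{j+1}$ for the source and target maps. The same symbols denote the corresponding free models. Put
\[\mathbf I=\{S^{j-1}\to D_j\}_{j\geq0},\qquad \mathbf J=\{\sigma\colon D_j\to D_{j+1}\}_{j\geq0}.\]
Trivial fibrations and fibrations are the maps with the right lifting property against $\mathbf I$ and $\mathbf J$ respectively. Cofibrations are the retracts of relative $\mathbf I$-cell complexes. A model is \emph{cellular} if it is an $\mathbf I$-cell complex, and \emph{contractible} if its map to the terminal model is a trivial fibration. The result of attaching one cell $e$ to $X$ is written $X[e]$.

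For a globular sum $A$, we let $\partial_mA\subset A$ be its $m$-dimensional source, whose tree is that of $A$ cut at height $m$. This inclusion is a finite composite of pushouts of maps $\sigma\colon D_j\to D_{j+1}$ with $j\geq m$.

\subsection{Cellular theories and normal forms}

A cellular globular theory $\fT$ is obtained from $\Theta_0$ by freely adjoining operations $\rho\colon D_d\to A$ with prescribed boundary, where $d\geq1$ and $\dim A\leq d$. We call these the \emph{basic operations}, and $d$ the dimension of $\rho$. Because of the bound on $\dim A$, the boundary of $\rho$ involves only basic operations of dimension less than $d$ (see the beginning of \cite[Section 6]{La2}). So the basic operations of dimension at most $d$ generate a cellular theory $\fT_d$.

An \emph{instance} in a model $X$ is a pair $(\rho,a)$ consisting of a basic operation $\rho\colon D_d\to A$ and a globular map $a\colon A\to X$, its \emph{input}. The cell $\rho(a)\in X_d$ is its \emph{value}. The next lemma is a variant of the constructions of \cite{Ni} and \cite{Bo}.

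\begin{lemma}\label{lem:normal}
Let $\Gamma$ be a globular set, and let $(X_i)$ be a possibly empty family of globular subsets of $\Gamma$. Suppose that each $X_i$ is a $\fT$-model, and that these structures agree on all instances with input in $X_i\cap X_j$. Let $X$ be the universal model receiving a globular map from $\Gamma$ that is a morphism on each $X_i$.

Then $\Gamma\to X$ is injective. Call an instance in $X$ \emph{old} if its input lies in some $X_i$, and \emph{new} otherwise. Taking values gives a bijection from the new instances onto the cells outside $\Gamma$. Moreover, the cells of $X$ have an ordinal rank, increasing with dimension, such that the value of a new instance has greater rank than every cell of its input.
\end{lemma}
\begin{proof}
We build $X$ by induction on dimension. Suppose that the cells and operations of dimension less than $d$ are defined. Start with the $d$-cells of $\Gamma$, and give each old instance of dimension $d$ its value in $X_i$. Then, in rounds $1,2,\dots$, adjoin a formal $d$-cell $\rho(a)$ for every instance of dimension $d$ that has no value yet. Its boundary is the one prescribed by $\fT$, which involves only lower dimensions. Inputs are finite, so every instance receives a value.

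The rank of a cell is the pair (dimension, round), ordered lexicographically, with $\Gamma$ in round $0$. The universal property follows by recursion on rank.
\end{proof}

The lemma describes the free model on a globular set, the model $X[e]$ for arbitrary $X$, and the pushout of two monomorphisms.

\begin{cor}\label{cor:NS}
If $X$ is cellular and $m\geq1$, then every submodel of $X^m$ is cellular.
\end{cor}
\begin{proof}
Consider the following condition on a model: distinct instances have distinct values, and there is an ordinal rank on cells for which values exceed inputs. Cellular models satisfy it, by Lemma~\ref{lem:normal} and transfinite induction. It passes to submodels of $X^m$, using the rank of the first coordinate.

Suppose that $Y$ satisfies it, and call a cell a generator if it is not a value. We construct cellular models $Y^d\to Y$ that are bijective in dimensions at most $d$. Put $Y^{-1}=\emptyset$, and obtain $Y^d$ from $Y^{d-1}$ by attaching the generators of dimension $d$. This leaves the lower cells unchanged. In both $Y^d$ and $Y$, a $d$-cell is either a generator or the value of a unique instance. Induction on rank in $Y$ now gives surjectivity on $d$-cells, and induction on rank in $Y^d$ gives injectivity. Thus $Y$ is the colimit of the $Y^d$.
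\end{proof}

\subsection{Truncated models}

Let $N\geq1$. A globular set is \emph{$N$-truncated} if its source and target maps $X_{j+1}\to X_j$ are equal and bijective for all $j\geq N$. We identify $N$-globular sets with these, so that a cell of dimension $N+1$ is an equality of $N$-cells. The $N$-truncated models of $\fT$ form a reflective subcategory $\Mod_N(\fT)$, with reflector $\tr_N$. The sets $\mathbf I$ and $\mathbf J$ are interpreted there by applying $\tr_N$.

For a model $X$, let $c_NX$ be the $N$-truncated globular set with the same cells below dimension $N$ and exactly one $N$-cell between any two parallel $(N-1)$-cells. It is a model, with its operations of dimension less than $N$ taken from $X$, and $c_N$ is also a reflector. Hence, for $m\leq N$, the maps of $\Mod_N(\fT)$ that are \emph{bijective below $m$} are closed under colimits. They include attachments of cells of dimension at least $m$.

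\begin{lemma}\label{lem:trunc}
The map $X\to\tr_NX$ is bijective below $N$ and surjective on $N$-cells. Let $Y$ be $N$-truncated. If $X\to Y$ is a trivial fibration, then so is $\tr_NX\to Y$. The same holds for the right lifting property against any one of the maps $\sigma,\tau$.
\end{lemma}
\begin{proof}
The map is injective below $N$ because $X\to c_NX$ factors through it. Consider its image in dimensions at most $N$. An instance of dimension at most $N$ with input in this image lifts to $X$, since the $N$-cells of its arity meet only in lower dimensions. So the image determines a truncated submodel, which is all of $\tr_NX$ by the universal property.

Lifting problems of dimension at most $N$ can therefore be solved in $X$. If $X\to Y$ is a trivial fibration, then parallel $N$-cells of $X$ with the same image in $Y$ are joined by an $(N+1)$-cell, and so become equal in $\tr_NX$. All other lifting conditions are automatic.
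\end{proof}

A cellular $n$-globular theory in the sense of \cite{La2} has basic operations of dimension at most $n$, together with equations between $n$-cells. Replacing each equation by an operation of dimension $n+1$, we write its category of models as $\Mod_n(\fT)$ with $\fT$ cellular. We do this tacitly from now on.

\subsection{Coherators and weak equivalences}

A \emph{coherator for $n$-groupoids} is a cellular $n$-globular theory whose free models on globular sums are contractible \cite[Definition 2.12 and Proposition 2.28]{La2}. Of a \emph{coherator for $n$-categories} $\fC$ we use only the following properties. It is cellular, and it has a structural functor to the theory of strict $n$-categories. For every globular sum $A$, the map from the free $\fC$-model on $A$ to the free strict $n$-category on $A$ is a trivial fibration. The last property is \cite[Lemma 5.1]{La2}, with fillers of dimension $n+1$ read as equalities.

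Fix binary compositions and identities in $\fC$. An \emph{inverse datum} for a cell $f\colon x\to y$ consists of cells $g,g'\colon y\to x$ and higher cells $1_x\to gf$ and $1_y\to fg'$. The theory $\CW$ is obtained from $\fC$ by freely adjoining operations that assign an inverse datum to each cell of positive dimension \cite[Definition 4.3]{La2}. It is cellular.

A globular map $\phi\colon X\to Y$ is a \emph{weak equivalence} if, for every $b\colon S^{j-1}\to X$ and every $j$-cell $y$ with boundary $\phi b$, there are a $j$-cell $x$ with boundary $b$ and a $(j+1)$-cell $\phi x\to y$. By \cite[Theorem 4.18]{Ar}, a morphism of Grothendieck $\infty$-groupoids is a weak equivalence exactly when it induces bijections on $\pi_0$ and on all homotopy groups. Together with change of base point \cite[Corollary 4.14]{Ar}, this gives the 2-out-of-3 and 2-out-of-6 properties for such morphisms. Closure under retracts and filtered colimits is immediate. A morphism is a trivial fibration if and only if it is a fibration and a weak equivalence \cite[Lemma 3.6]{La2}.

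We also use the \emph{gluing lemma} for categories of cofibrant objects \cite{Br}: pushouts along cofibrations are invariant under weak equivalences of spans. In particular, they preserve weak equivalences.

\section{Recognition of coherators for groupoids}\label{sec:recognition}

\begin{thm}\label{thm:CW}
Let $1\leq n\leq\infty$ and let $\fC$ be a coherator for $n$-categories. Then $\CW$ is a coherator for $n$-groupoids.
\end{thm}

The proof passes through theories in which only the cells above some dimension are invertible.

\begin{defi}
Let $0\leq\ell\leq N<\infty$, with $N\geq 1$. Let $\fT$ be a cellular theory with a natural interpretation of its operations in strict $\ell$-categories, these being regarded as $\ell$-truncated globular sets. Write $\st$ for the left adjoint of the resulting functor from strict $\ell$-categories to $\Mod_N(\fT)$, and $F$ for the free functor from globular sets to $\Mod_N(\fT)$. We say that $\fT$ is \emph{$(N,\ell)$-coherent} if $FA\to\st FA$ is a trivial fibration for every globular sum $A$.
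\end{defi}

Note that $\st FA$ is the free strict $\ell$-category on $\partial_\ell A$.

\begin{ex}\label{ex:coherent}
Let $N\leq n$ be finite. A coherator for $n$-groupoids is $(N,0)$-coherent, and a coherator for $n$-categories is $(N,N)$-coherent. Indeed, $FA\cong F\partial_NA$, so we may assume $\dim A\leq N$ and apply Lemma~\ref{lem:trunc}.
\end{ex}

Fix an $(N,\ell)$-coherent theory $\fT$, and put $\cM=\Mod_N(\fT)$. Let $\ell\leq m\leq N$. For $b\colon S^{m-1}\to Y$, let $Y(b)$ be the globular set whose $j$-cells are the $(m+j)$-cells of $Y$ with $(m-1)$-dimensional boundary $b$. When $m=0$ this is $Y$ itself.

A map $\phi\colon X\to Y$ of $\cM$ is an \emph{$m$-equivalence} if it is bijective below $m$ and each $X(b)\to Y(\phi b)$ is a weak equivalence. For any $m\geq 0$, an \emph{$m$-fibration} is a map with the right lifting property against $\sigma,\tau\colon D_j\to D_{j+1}$ for all $j\geq m$. The maps in the saturation of this set are called \emph{$m$-anodyne}. Coherence provides identity cells, so every map to the terminal object is an $m$-fibration and every $m$-anodyne map has a retraction. We consider the assertion
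\[(E_m)\qquad\text{every $m$-anodyne map with cofibrant domain is an $m$-equivalence.}\]

\begin{lemma}\label{lem:equiv}
Let $\ell\leq m\leq N$.
\begin{enumerate}
\item The $m$-equivalences satisfy 2-out-of-3 and 2-out-of-6, and are closed under retracts and transfinite composition. If $m<N$, they include the $(m+1)$-equivalences.
\item Let $X\to X'$ be an $m$-equivalence and $X'\to\cS$ a map to a strict $\ell$-category. If $X\to\cS$ is a trivial fibration, then so is $X'\to\cS$.
\item Assume $(E_m)$. A cofibration between cofibrant objects is $m$-anodyne if and only if it is an $m$-equivalence. For cofibrant $Y$, the gluing lemma for $m$-equivalences holds among the cofibrations $Y\to X$ that are bijective below $m$, regarded as objects under $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A diagram of shape $A$ in $Y(b)$ is a map $\Sigma^mA\to Y$ under $S^{m-1}$, where $\Sigma$ is suspension. Since $\ell\leq m$, the strict category $\st F\Sigma^mA$ is free on $D_\ell$, and its hom over the image of $S^{m-1}$ is a point. By coherence, the corresponding hom of $F\Sigma^mA$ is contractible. We can therefore interpret in $Y(b)$ the basic operations of a fixed coherator for $\infty$-groupoids, one after another and naturally in $(Y,b)$. The closure properties follow from those of weak equivalences of $\infty$-groupoids. The last claim is immediate from the definition.

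(2) The homs of $\cS$ at level $m$ are discrete. So a map to $\cS$ is a trivial fibration exactly when it lifts against $S^{j-1}\to D_j$ for $j<m$ and is a weak equivalence on these homs. Both conditions pass from $X$ to $X'$.

(3) A map that is bijective below $m$ is a trivial fibration if and only if it is an $m$-fibration and an $m$-equivalence, as one checks on homs. The small object argument and the retract argument give the first claim. Next, a map that is bijective below $m$ factors as a relative complex with cells of dimension at least $m$, followed by a trivial fibration that is bijective below $m$. So the objects in question form a category of cofibrant objects.
\end{proof}

Now let $k\geq 0$ satisfy $\ell\leq k+1\leq N$, and let $b\colon S^{k-1}\to Y$. By coherence there is a category $\ho Y(b)$ whose objects are the $k$-cells with boundary $b$, and whose arrows are the $(k+1)$-cells between them modulo $(k+2)$-cells. It does not depend on the choice of composition and identity operations. We call $Y$ \emph{$k$-groupoidal} if all these categories are groupoids, that is, if every $(k+1)$-cell admits an inverse datum. Trivial fibrations and $(k+1)$-equivalences preserve and reflect this property. If $\ell\leq k$, every model has it.

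The following proposition is proved in Section~\ref{sec:constructions}, using only what precedes it.

\begin{prop}\label{prop:twisted}
Assume that $\ell\leq k+1\leq N$ and that $(E_{k+1})$ holds.
\begin{enumerate}
\item Let $\pi\colon E\to Y$ be a $(k+1)$-fibration with $E$ $k$-groupoidal, and let $f$ be a $(k+1)$-cell of $E$. Every inverse datum for $\pi f$ lifts to one for $f$.
\item There are functors $(-)^{\op},\p\colon\cM\to\cM$ and a natural map $(p_0,p_1)\colon\p Y\to Y^{\op}\times Y$ with the following properties.
\begin{enumerate}
\item The globular set of $Y^{\op}$ is that of $Y$ with the source and target of $(k+1)$-cells exchanged.
\item Below dimension $k$, the maps $p_0$ and $p_1$ are identities. The $k$-cells of $\p Y$ are the $(k+1)$-cells of $Y$, and $p_0,p_1$ send such a cell to its source and target.
\item If $Y$ is $k$-groupoidal, then $p_0$ and $p_1$ are trivial fibrations and $(p_0,p_1)$ is a $k$-fibration.
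\end{enumerate}
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:E}
The assertion $(E_m)$ holds for $\ell\leq m\leq N$.
\end{prop}
\begin{proof}
The $N$-anodyne maps are isomorphisms. Assume $(E_{k+1})$ with $\ell\leq k$. By Lemma~\ref{lem:equiv}(1), it suffices to treat a pushout $i\colon X\to X^+$ of $\sigma$ or $\tau\colon D_k\to D_{k+1}$, with $X$ cofibrant.

Choose a retraction $r$ of $i$ and a section $s$ of $p_1\colon\p X\to X$. Put $\psi=p_0sr\colon X^+\to X^{\op}$. Since $(p_0,p_1)$ is a $k$-fibration, the map $\p(i)s$ extends to $H\colon X^+\to\p X^+$ with $p_0H=i^{\op}\psi$ and $p_1H=1$. The maps $s$ and $H$ are sections of $k$-equivalences. Hence $\psi i=p_0s$ and $i^{\op}\psi=p_0H$ are $k$-equivalences, and so is $i$ by 2-out-of-6.
\end{proof}

\begin{prop}\label{prop:invert}
Let $\fT$ be $(N,k+1)$-coherent. Let $\fT'$ be obtained from $\fT$ by freely adjoining an inverse datum for $(k+1)$-cells. Then $\fT'$ is $(N,k)$-coherent.
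\end{prop}
\begin{proof}
Propositions~\ref{prop:E} and~\ref{prop:twisted} apply to $\fT$ with $\ell=k+1$. An object of $\Mod_N(\fT')$ is an object of $\cM$ together with an arbitrary choice of inverse datum for each $(k+1)$-cell. A strict $k$-category has exactly one such structure.

Fix a globular sum $A$, and put $B=\partial_kA$. Let $Z$ and $X$ be the free $N$-truncated $\fT'$-models on $B$ and $A$. The map $Z\to X$ is bijective below $k$ and has a retraction, so we regard it as an inclusion. Let $\cS$ be the free strict $k$-category on $B$. We must show that the canonical map $\pi\colon X\to\cS$ is a trivial fibration.

\emph{Step 1: $Z\to\cS$ is a trivial fibration.} Since $\cS$ is also the free strict $(k+1)$-category on $B$, the map $FB\to\cS$ is a trivial fibration. Factor $FB\to Z$ in $\cM$ as a $(k+1)$-anodyne map $FB\to E$ followed by a $(k+1)$-fibration. By Lemma~\ref{lem:equiv}(2), $E\to\cS$ is a trivial fibration, so $E$ is $k$-groupoidal. Proposition~\ref{prop:twisted}(1) makes $E\to Z$ a map of $\fT'$-models. It has a section because $Z$ is free on $B$. Thus $Z\to\cS$ is a retract of $E\to\cS$.

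\emph{Step 2: a deformation of $X$ into $Z$.} The models $X$ and $Z$ are $k$-groupoidal. By Proposition~\ref{prop:twisted}(2c), so are $\p X$, $X^{\op}$ and $Z^{\op}$. Choose inverse data in $Z^{\op}$, extend the choice to $X^{\op}$, and lift inverse data along $(p_0,p_1)\colon\p X\to X^{\op}\times X$. Then $p_0$, $p_1$ and $Z^{\op}\subset X^{\op}$ are maps of $\fT'$-models.

We define a globular map $h\colon A\to\p X$ such that $p_1h$ is the canonical map and $p_0h$ lands in $Z^{\op}$. Cells below dimension $k$ go to themselves, and a $k$-cell of $B$ goes to its identity $(k+1)$-cell. The rest of $A$ is obtained by successively attaching cells $e$ of dimension greater than $k$ along their source $x$. At each step we lift the cell $(1_{p_0hx},e)$ of $Z^{\op}\times X$ to a cell of $\p X$ with source $hx$. By freeness, $h$ extends to a map of $\fT'$-models $H\colon X\to\p X$. We have $p_1H=1$, and $\phi=p_0H$ lands in $Z^{\op}$.

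\emph{Step 3: conclusion.} A lifting problem for $\pi$ against $S^{j-1}\to D_j$ with $j\leq k$ has its boundary in $Z$, and Step 1 solves it. It remains to join two parallel $j$-cells $u,v$ of $X$ with $j\geq k$ and $\pi u=\pi v$.

The cells $\phi u$ and $\phi v$ are parallel in $Z$, and they have the same image in $\cS$. For $j=k$ this follows from the cells $Hu\colon\phi u\to u$ and $Hv\colon\phi v\to v$. For $j>k$ it holds because parallel $j$-cells of $\cS$ are equal. By Step 1, $\phi u$ and $\phi v$ are joined in both directions in $Z$, so there is a cell $\phi u\to\phi v$ in $X^{\op}$. Lift it along the trivial fibration $p_0$ to a cell $Hu\to Hv$. Its image under $p_1$ is a cell $u\to v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CW}]
Let $N\leq n$ be finite. Start from Example~\ref{ex:coherent}, and apply Proposition~\ref{prop:invert} for $k=N-1,\dots,0$. In an $N$-truncated model, cells of dimension greater than $N$ have unique inverse data. We conclude that the free $N$-truncated $\CW$-model on any globular sum is contractible. If $n$ is finite, take $N=n$. If $n=\infty$, a pair of parallel $j$-cells in the free model is joined after applying $\tr_{j+2}$, hence before by Lemma~\ref{lem:trunc}.
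\end{proof}

\begin{cor}
A weak $n$-category in which every cell of positive dimension admits an inverse datum underlies a Grothendieck $n$-groupoid.
\end{cor}

We also recover the main theorem of \cite{OA}, which is needed in the next section.

\begin{cor}\label{cor:pushout}
For a coherator for $\infty$-groupoids, every relative $\mathbf J$-cell complex with cofibrant domain is a weak equivalence.
\end{cor}
\begin{proof}
By $(E_0)$ it becomes a weak equivalence under each $\tr_N$. Each condition in the definition of weak equivalence involves only cells below a sufficiently large $N$.
\end{proof}

\section{The proper model structure}\label{sec:model}

\begin{thm}\label{thm:model}
Let $1\leq n\leq\infty$ and let $\fG$ be a coherator for $n$-groupoids, for instance $\CW$. Then $\Mod(\fG)$ has a proper Quillen model structure, with the weak equivalences defined above, generating cofibrations $\mathbf I$ and generating trivial cofibrations $\mathbf J$. Every object is fibrant. If $X_0\to X_1$ and $X_0\to X_2$ are monomorphisms, then their pushout is a homotopy pushout.
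\end{thm}

Until the last part of the proof we take $n=\infty$, and $F$ denotes the free $\fG$-model functor. By Corollary~\ref{cor:pushout} and the retract argument, the cofibrant models form a category of cofibrant objects. To reach the other models we use a resolution that is compatible with pushouts.

\subsection{A resolution}

By induction on $d$, we define functors $Q_d\colon\Mod(\fG_d)\to\Mod(\fG)$ with cellular values. Let $Q_0X$ be the free model on the underlying globular set of $X$, and write $[x]$ for the generator corresponding to a cell $x$.

Let $\rho\colon D_d\to A$ be a basic operation. Its boundary is a pair $(f,g)$ of cells in the free $\fG_{d-1}$-model $A'$ on $A$. By Lemma~\ref{lem:pairs} below for $d-1$ and Corollary~\ref{cor:pushout}, the map $FA\to Q_{d-1}A'$ is a weak equivalence. So $Q_{d-1}A'$ is contractible, and we choose in it a $d$-cell $r_\rho\colon[f]\to[g]$. An instance $(\rho,a)$ in $X$ determines a map $a\colon A'\to X$, and we put $r(\rho,a)=Q_{d-1}(a)(r_\rho)$. We obtain $Q_dX$ from $Q_{d-1}X$ by attaching a $(d+1)$-cell
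\[[\rho,a]\colon r(\rho,a)\longrightarrow[\rho(a)]\]
for each instance of dimension $d$. This is functorial in $X$. For a $\fG$-model $X$, let $QX=Q_\infty X$ be the union of the $Q_dX$. Note that $Q$ takes monomorphisms to inclusions of subcomplexes.

\begin{lemma}\label{lem:pairs}
Let $d\leq\infty$, and let $X$ be the $\fG_d$-model generated by $\Gamma$ and $(X_i)$ as in Lemma~\ref{lem:normal}. Let $Q'\subset Q_dX$ be the subcomplex on the generators $[x]$ with $x\in\Gamma$ and $[\rho,a]$ with $(\rho,a)$ old. Then $Q'\to Q_dX$ is a relative $\mathbf J$-cell complex.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:normal}, the remaining generators fall into pairs $[\rho(a)]$, $[\rho,a]$ indexed by the new instances. Attach these pairs in order of the rank of $\rho(a)$.

Let $\rho$ have dimension $j$. In the free $\fG_{j-1}$-model on its arity, every cell either belongs to the arity or has dimension less than $j$. Hence $r(\rho,a)$ involves only generators $[x]$ with $x$ in the input or of dimension less than $j$, and generators $[\rho',a']$ with $\rho'$ of dimension less than $j$. Each of these lies in $Q'$ or in an earlier pair. So adding the pair for $(\rho,a)$ is the pushout of $\sigma\colon D_j\to D_{j+1}$ along $r(\rho,a)$.
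\end{proof}

For $\fG$-models there is a natural morphism $\varepsilon\colon QX\to X$ with $\varepsilon[x]=x$. Suppose that it is defined on $Q_{d-1}$, and let $\iota\colon A\to FA$ be the universal input of a basic operation $\rho$ of dimension $d$. Since $FA$ is contractible, it contains a cell $h_\rho\colon\varepsilon r(\rho,\iota)\to\rho(\iota)$. We put $\varepsilon[\rho,a]=a(h_\rho)$, which has the required boundary by naturality.

\begin{prop}\label{prop:resolution}
The map $\varepsilon\colon QY\to Y$ is a weak equivalence for every model $Y$.
\end{prop}
\begin{proof}
We first treat cellular models, by induction on their cells. The map $(QX)[[e]]\to X[e]$ is the pushout of $\varepsilon_X$ along the attachment of the cell $[e]$. If $X$ is cellular and $\varepsilon_X$ is a weak equivalence, then so is this map, by the gluing lemma. The map $(QX)[[e]]\to Q(X[e])$ is a weak equivalence by Lemma~\ref{lem:pairs}. So $\varepsilon_{X[e]}$ is a weak equivalence. At limit stages we use that $Q$ preserves increasing unions.

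For general $Y$, choose a trivial fibration $\pi\colon X\to Y$ with $X$ cellular. Let $X^\bullet$ be its \v Cech nerve, so that $X^{[j]}=X\times_Y\dots\times_YX$ has $j+1$ factors. Each $X^{[j]}$ is cellular by Corollary~\ref{cor:NS}, and each $X^{[j]}\to Y$ is a trivial fibration. By the cellular case, all structure maps of the simplicial object $QX^\bullet$ are weak equivalences.

We claim that $QY$ is the homotopy colimit of $QX^\bullet$. Let $\mathcal L$ be the $\infty$-category obtained from the cofibrant models by inverting the weak equivalences. Cofibrations and trivial cofibrations between cofibrant models are stable under coproducts. Therefore $\mathcal L$ is cocomplete, and the localization functor preserves coproducts and pushouts along cofibrations \cite[Sections 7.5 and 7.7]{Ci}. It also preserves colimits of sequences of cofibrations: the telescope maps to the colimit by a filtered colimit of weak equivalences.

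Call a functor $\Phi$ from models to cofibrant models \emph{good} if $\Phi X^\bullet\to\Phi Y$ is a colimit diagram in $\mathcal L$. For any globular set $A$, the simplicial set $\Hom(A,X^\bullet)$ is the \v Cech nerve of the surjection $\Hom(A,X)\to\Hom(A,Y)$, so it is weakly equivalent to the set $\Hom(A,Y)$. It follows that the copower functor $\Hom(A,-)\cdot Z$ is good for every cofibrant $Z$. Since colimits commute, good functors are closed under coproducts, pushouts along objectwise cofibrations, and colimits of sequences of objectwise cofibrations. The functor $Q$ is built by these operations from maps of the form
\[\Hom(A,-)\cdot S^{j-1}\longrightarrow\Hom(A,-)\cdot D_j,\]
with $A=D_j$ for the generators $[x]$ and $A$ the arity of $\rho$ for the generators $[\rho,a]$. So $Q$ is good, as claimed.

Since $\Delta^{\op}$ is weakly contractible, $Q\pi$ is invertible in $\mathcal L$. In a category of cofibrant objects satisfying 2-out-of-6, a map inverted by the localization is a weak equivalence \cite[Theorem 7.2.7]{RB}. We conclude from $\varepsilon_Y\circ Q\pi=\pi\circ\varepsilon_X$.
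\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

Let $\phi\colon X\to Y$ be a weak equivalence, and attach a cell $e$ to $X$. By Proposition~\ref{prop:resolution}, $Q\phi$ is a weak equivalence of cofibrant models. By the gluing lemma, so is $(QX)[[e]]\to(QY)[[e]]$. The maps
\[(QX)[[e]]\longrightarrow Q(X[e])\longrightarrow X[e]\]
are weak equivalences by Lemma~\ref{lem:pairs} and Proposition~\ref{prop:resolution}, and likewise for $Y$. Hence $X[e]\to Y[e]$ is a weak equivalence. By transfinite induction and passage to retracts, weak equivalences are stable under pushout along all cofibrations.

Next let $X\to X^+$ be the pushout of $\sigma$ along a cell $x$ of an arbitrary model. The pushout $QX\to(QX)^+$ of $\sigma$ along $[x]$ is a cofibration and a weak equivalence. The map $(QX)^+\to X^+$ is the pushout of $\varepsilon_X$ along it, hence a weak equivalence. So $X\to X^+$ is one too.

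All hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Ho} now hold. The resulting model structure is left proper by the first paragraph. Identity cells make every object fibrant, so it is right proper.

Let $X$ be the pushout of monomorphisms $X_1\leftarrow X_0\to X_2$. The maps $QX_0\to QX_i$ are cofibrations, and $QX_1\amalg_{QX_0}QX_2\to QX$ is a weak equivalence by Lemma~\ref{lem:pairs}. Applying $\varepsilon$ shows that $X$ is the homotopy pushout.

Finally let $n$ be finite. Write $\Mod(\fG)=\Mod_n(\fT)$, and enlarge $\fT$ to a cellular theory $\tilde\fG$ by repeatedly adjoining fillers of dimension greater than $n$ for all admissible pairs. By Lemma~\ref{lem:trunc}, $\tilde\fG$ is a coherator for $\infty$-groupoids. On $n$-truncated models the new operations impose only equations that already hold, since $\fG$ is contractible. Thus $\Mod(\fG)=\Mod_n(\tilde\fG)$, as in \cite[Section 2]{HL}.

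For a $\tilde\fG$-model $X$, the model $\tr_nX$ is obtained by identifying $n$-cells joined by an $(n+1)$-cell. We only need to check that this quotient is a model. Changing one $n$-cell in the input of an $n$-dimensional operation by a homotopy changes its value by a homotopy, because the globular sum obtained by replacing that $n$-cell with $D_{n+1}$ is contractible. An input $A$ for a higher operation can be lifted to $X$ on $\partial_nA$ and extended by identities, so the equation imposed by that operation holds in the quotient.

Consequently $\tr_n$ keeps the homotopy groups in degrees at most $n$ and kills the others, so it preserves weak equivalences. Cell attachments and pushouts in $\Mod(\fG)$ are computed by applying $\tr_n$ to those in $\Mod(\tilde\fG)$. The three statements about pushouts proved above therefore hold in $\Mod(\fG)$, and the same argument finishes the proof.\qed

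\begin{rmk}
By \cite[Corollary 5.3.13]{He} and the main theorem of \cite{HL}, the canonical structure presents homotopy $n$-types whenever it exists. Theorem~\ref{thm:CW} allows these results to be applied to $\Mod(\CW)$.
\end{rmk}

\section{Main constructions}\label{sec:constructions}

This section proves Proposition~\ref{prop:twisted}. Thus $\fT$ is $(N,\ell)$-coherent, $\ell\leq k+1\leq N$, and $(E_{k+1})$ holds. We work in $\cM=\Mod_N(\fT)$. Here \emph{equivalence}, \emph{anodyne} and \emph{groupoidal} stand for $(k+1)$-equivalence, $(k+1)$-anodyne and $k$-groupoidal.

\subsection{A division lemma}

\begin{lemma}\label{lem:division}
Let $Y$ be cofibrant and groupoidal, and attach a $(k+1)$-cell $g$ to it. Let $t(g)$ be a composite of $g$, on one or both sides, with $(k+1)$-cells of $Y$. Let $v$ be a cell of $Y$ parallel to $t(g)$, and attach a $(k+2)$-cell $\theta$ between $t(g)$ and $v$, in either direction. Then $Y\to Y[g][\theta]$ is anodyne.
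\end{lemma}
\begin{proof}
First, an endomorphism $\eta$ of $Y[g]$ under $Y$ that sends $g$ to a homotopic cell is an equivalence. To see this, let $Y'$ be obtained by attaching two copies of $g$ and a $(k+2)$-cell between them. Both inclusions $Y[g]\to Y'$ are anodyne. The homotopy defines a map $Y'\to Y[g]$ that restricts to $1$ and $\eta$ on them, and 2-out-of-3 applies.

Now attach to $Y$ a cell $h$ parallel to $v$. Define $\alpha\colon Y[h]\to Y[g]$ by $h\mapsto t(g)$. Define $\beta\colon Y[g]\to Y[h]$ by sending $g$ to the composite of $h$ with inverses of the cells occurring in $t$. Computing in the homotopy categories shows that $\alpha\beta$ and $\beta\alpha$ fix the respective generators up to homotopy. By the first paragraph and 2-out-of-6, $\alpha$ is an equivalence.

Attach $\theta$ between $h$ and $v$. The map $Y\to Y[h][\theta]$ is a pushout of $\sigma$ or $\tau$, and $Y[h][\theta]\to Y[g][\theta]$ is an equivalence by the gluing lemma. So the cofibration $Y\to Y[g][\theta]$ is an equivalence, and it is anodyne by Lemma~\ref{lem:equiv}(3).
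\end{proof}

Call a cofibration $R\to R'$ between cofibrant objects \emph{locally anodyne} if $Y\to Y\amalg_RR'$ is anodyne for every map from $R$ to a cofibrant groupoidal model $Y$.

\begin{lemma}\label{lem:local}
Among maps of cofibrant objects, the locally anodyne maps contain the anodyne ones and are closed under composition and pushout. If $R\to R'\to R''$ are cofibrations and both $R\to R'$ and $R\to R''$ are locally anodyne, then so is $R'\to R''$. Locally anodyne maps lift against every $(k+1)$-fibration with groupoidal domain.
\end{lemma}
\begin{proof}
The first claim follows from the fact that equivalences preserve the property of being groupoidal.

For the second, let $R'\to Y$ be given with $Y$ cofibrant and groupoidal. The cofibration $Y\amalg_RR'\to Y\amalg_RR''$ is an equivalence by 2-out-of-3, so it is anodyne. Its pushout along $Y\amalg_RR'\to Y$ is $Y\to Y\amalg_{R'}R''$.

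For the third, let $E$ be the domain of the fibration, and choose a trivial fibration $\tilde E\to E$ with $\tilde E$ cofibrant. Then $\tilde E$ is groupoidal, and $R\to E$ lifts to $\tilde E$. The lifting problem reduces to one for the anodyne map $\tilde E\to\tilde E\amalg_RR'$.
\end{proof}

Adjoining an inverse datum to $D_{k+1}$ is a composite of two maps that are locally anodyne by Lemma~\ref{lem:division}. This proves Proposition~\ref{prop:twisted}(1); compare \cite[Lemma 4.8]{La2}.

\subsection{Twisted cylinders}

The twisted arrow category $\Tw\mathcal C$ of a category $\mathcal C$ has the arrows of $\mathcal C$ as objects. A morphism from $u\colon x\to y$ to $u'\colon x'\to y'$ is a pair $g\colon x'\to x$, $f\colon y\to y'$ with $fug=u'$. There is a natural projection $\Tw\mathcal C\to\mathcal C^{\op}\times\mathcal C$.

Both $\Tw$ and $(-)^{\op}$ preserve products. They can therefore be applied to all the categories of $k$-cells and $(k+1)$-cells of a strict $(k+1)$-category $\cS$, giving a strict functor $\Tw\cS\to\cS^{\op}\times\cS$. They leave strict $k$-categories unchanged, so they preserve strict $\ell$-categories. We lift this construction to $\cM$.

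Let $O$ be the coglobular object of $\cM$ given by the globes, with $\sigma,\tau\colon D_k\to D_{k+1}$ exchanged. We define another coglobular object $K$, with maps $\iota_0\colon OD_j\to KD_j$ and $\iota_1\colon D_j\to KD_j$ natural in $j$. Both $O$ and $K$ are extended to globular sets by colimits. For $j\geq k$, let $L_j$ be obtained from $KS^{j-1}$ by attaching two $j$-cells, one along $\iota_0$ and one along $\iota_1$. To define $KD_j$ with its structure maps is to give a map $L_j\to KD_j$.
\begin{itemize}
\item For $j<k$, put $KD_j=D_j$ and $\iota_0=\iota_1=1$.
\item Put $KD_k=D_{k+1}$, with $\iota_0=\sigma$ and $\iota_1=\tau$.
\item The model $KS^k$ is generated over $S^{k-1}$ by two $(k+1)$-cells $u\colon x\to y$ and $u'\colon x'\to y'$, together with their faces. To form $L_{k+1}$ one adds $g\colon x'\to x$ and $f\colon y\to y'$. We obtain $KD_{k+1}$ by attaching $\theta\colon(fu)g\to u'$.
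\item For $j\geq k+1$ we also define equivalences $r_j\colon KD_j\to KD_{k+1}$, starting with $r_{k+1}=1$. They commute with $K\sigma$ and $K\tau$, and send $\iota_0$ and $\iota_1$ to iterated identities of $g$ and $f$. Given $r_{j-1}$, map $L_j\to KD_{k+1}$ by $r_{j-1}$ on both halves of $KS^{j-1}$, and send the two new cells to identities. This map is bijective below $k+1$. Factor it as a relative complex $L_j\to KD_j$ with cells of dimension at least $k+1$, followed by a trivial fibration $r_j$.
\end{itemize}
All the maps $L_j\to KD_j$ are cofibrations. For $j\geq k+1$, the maps $K\sigma,K\tau\colon KD_j\to KD_{j+1}$ are cofibrations and equivalences, so they are anodyne.

Define globular sets
\[\tilde\p Y=\Hom(KD_\bullet,Y),\qquad Y^{\op}=\Hom(OD_\bullet,Y),\]
with projections $p_0\colon\tilde\p Y\to Y^{\op}$ and $p_1\colon\tilde\p Y\to Y$ induced by $\iota_0$ and $\iota_1$. Since $\ell\leq k+1$, the functor $\st$ inverts anodyne maps. It follows that, for a strict $\ell$-category $\cS$, these are the underlying globular sets and projections of $\Tw\cS$ and $\cS^{\op}$.

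\begin{lemma}\label{lem:KA}
For every globular sum $A$, the maps $OA\to\st OA$ and $KA\to\st KA$ are trivial fibrations.
\end{lemma}
\begin{proof}
The model $OA$ is free on a globular sum, so coherence applies to it.

Put $A'=\partial_{k+1}A$. The map $KA'\to KA$ is anodyne. Each class of parallel $k$-cells of $A'$ forms a chain $z_0\to\dots\to z_p$ of $(k+1)$-cells, with $p\geq0$. In $KA'$ this chain is replaced by the chain
\[x_p\xrightarrow{g_p}\cdots\xrightarrow{g_1}x_0\xrightarrow{u_0}y_0\xrightarrow{f_1}\cdots\xrightarrow{f_p}y_p,\]
together with cells $u_i\colon x_i\to y_i$ and $\theta_i\colon(f_iu_{i-1})g_i\to u_i$ for $1\leq i\leq p$. The displayed chains and the cells of $A$ below dimension $k$ form a globular sum $A^\sharp$. Adding a pair $u_i,\theta_i$ is a pushout of $\sigma\colon D_{k+1}\to D_{k+2}$. Hence $FA^\sharp\to KA$ is anodyne, and $\st FA^\sharp\cong\st KA$. We conclude by coherence and Lemma~\ref{lem:equiv}(2).
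\end{proof}

This lemma is the reason for twisting. Since the cells $g_i$ point backwards, $A^\sharp$ is a globular sum, and no cell has to be inverted.

\subsection{The operations}

We interpret the basic operations in $Y^{\op}$ and $\tilde\p Y$, naturally in $Y\in\cM$, by induction on their dimension. We require that $p_0$ and $p_1$ preserve them, and that for a strict $\ell$-category $\cS$ they be the operations of $\cS^{\op}$ and $\Tw\cS$.

By the Yoneda lemma, interpreting $\rho\colon D_d\to A$ means giving maps $O\rho\colon OD_d\to OA$ and $K\rho\colon KD_d\to KA$. Their restrictions to the boundaries are prescribed by the operations already interpreted. The strict operations prescribe their composites to $\st OA$ and $\st KA$.

For $d\leq k$ take $O\rho=\rho$. For $d>k$, lift the strict operation along $OA\to\st OA$ relative to the boundary. For $d<k$ take $K\rho=\rho$. For $d\geq k$, the prescribed boundary and the two cells $\iota_0\circ O\rho$ and $\iota_1\circ\rho$ define the upper map in a square
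\[\begin{array}{ccc}
L_d&\longrightarrow&KA\\
\big\downarrow&&\big\downarrow\\
KD_d&\longrightarrow&\st KA
\end{array}\]
whose lower map represents the strict operation. The square commutes by the induction hypothesis, and because the projections of $\Tw\cS$ are strict functors. Lemma~\ref{lem:KA} provides a diagonal, which we take as $K\rho$. Its two triangles express the two requirements.

Thus $Y^{\op}$ and $\tilde\p Y$ are $\fT$-models, and the first is $N$-truncated. We put $\p Y=\tr_N\tilde\p Y$. Since $k<N$, properties (2a) and (2b) of Proposition~\ref{prop:twisted} hold.

\subsection{The lifting properties}

Let $Y$ be groupoidal. By Lemma~\ref{lem:trunc}, it suffices to prove (2c) for $\tilde\p Y$.

Consider $(p_0,p_1)$. To lift against $\sigma$ or $\tau\colon D_k\to D_{k+1}$, we are given $f$, $g$ and one of $u,u'$, and we must find the other together with $\theta\colon(fu)g\to u'$. This is possible because the homotopy categories of $Y$ are groupoids. For $j\geq k+1$, lifting against $\sigma$ or $\tau\colon D_j\to D_{j+1}$ amounts to extending a map into $Y$ along
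\[OD_{j+1}\amalg_{OD_j}KD_j\amalg_{D_j}D_{j+1}\longrightarrow KD_{j+1}.\]
This is a pushout of $L_j\to KD_j$ followed by $L_{j+1}\to KD_{j+1}$, so it is a cofibration. Both sides are anodyne extensions of $KD_j$, so it is anodyne and the extension exists.

To prove that $p_1$ is a trivial fibration, we must extend maps into $Y$ along
\[R_j=KS^{j-1}\amalg_{S^{j-1}}D_j\longrightarrow KD_j.\]
For $j<k$ this map is invertible, and for $j=k$ an identity cell gives the extension. For $j\geq k+1$ we show by induction that this cofibration is locally anodyne, which suffices by Lemma~\ref{lem:local}.

For $j=k+1$ it attaches $g$ and $\theta$, so Lemma~\ref{lem:division} applies. Let $j>k+1$. The iterated source map $D_{k+1}\to D_j$ induces
\[R_{k+1}\longrightarrow KS^k\amalg_{S^k}D_j\longrightarrow R_j.\]
The first map is anodyne. Filtering $S^k\subset S^{j-1}$ by cells shows that the second is a composite of pushouts of the maps $R_i\to KD_i$ with $k+1\leq i<j$. So $R_{k+1}\to R_j$ is locally anodyne. Its composite with $R_j\to KD_j$ equals $R_{k+1}\to KD_{k+1}\to KD_j$, which is also locally anodyne. The cancellation property of Lemma~\ref{lem:local} completes the induction.

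The proof for $p_0$ is the same, with $O$ and $\iota_0$ in place of the globes and $\iota_1$, and with $f$ as the unknown in Lemma~\ref{lem:division}. This proves Proposition~\ref{prop:twisted}.\qed

\section{Path objects and tensor products}\label{sec:path}

A \emph{path object functor} is a functor $P$ with a natural factorization of the diagonal
\[X\xrightarrow{\ \kappa\ }PX\xrightarrow{(\ev_0,\ev_1)}X\times X\]
into a weak equivalence followed by a fibration. The small object argument always provides one. The question pursued in \cite{La1} is whether $P$ can be corepresented by cylinders, that is, whether it can be a right adjoint.

\begin{thm}\label{thm:threshold}
Let $1\leq n\leq\infty$ and let $\fG$ be a coherator for $n$-groupoids. The following are equivalent for the model structure of Theorem~\ref{thm:model}:
\begin{enumerate}
\item $n\leq2$;
\item $\Mod(\fG)$ can be made into a symmetric monoidal model category;
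\item $\Mod(\fG)$ can be made into a $\mathcal V$-model category, in the sense of \cite[Definition 4.2.18]{Ho}, for some monoidal model category $\mathcal V$;
\item $\Mod(\fG)$ has a path object functor that is a right adjoint.
\end{enumerate}
\end{thm}

Clearly (2) implies (3). Assume (3). Let $U$ be a cofibrant replacement of the unit of $\mathcal V$, and let $C$ be a cylinder object for $U$. Every model $Y$ is fibrant, so $Y\to Y^U$ is a weak equivalence by the unit axiom, and $Y^C$ is a path object for $Y^U$. Define $PY$ by pulling back $Y^C\to Y^U\times Y^U$ to $Y\times Y$. By right properness this is a path object for $Y$. It is the cotensor of $Y$ by a pushout in $\mathcal V$, so $P$ is a right adjoint. This proves (4). The two remaining implications are treated below.

\subsection{A tensor product for $n\leq 2$}

We obtain the tensor product by modifying the ``funny'' one, following an idea used for $2$-categories in \cite{BG2}. Write $c=c_n$. We need three observations.
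\begin{itemize}
\item A contractible model $X$ satisfies $X\cong cX$.
\item If $X$ is non-empty and connected, then $cX$ is contractible. This is where $n\leq2$ is used.
\item Whether a map is a cofibration depends only on its image under $c$. Indeed, a trivial fibration $\pi$ is a pullback of the trivial fibration $c\pi$, and $c$ is a reflector.
\end{itemize}

The funny tensor product \cite{We} is the pushout
\[X\bx Y=(Y_0\cdot X)\amalg_{(X_0\times Y_0)\cdot D_0}(X_0\cdot Y).\]
It is symmetric monoidal with unit $D_0$, the iterated products being the analogous wide pushouts. It preserves colimits in each variable, because $X\mapsto X_0$ does. The same formula makes sense for $n$-globular sets and commutes with the free functor. There, a pushout-product of monomorphisms is a monomorphism.

Put $D_i\otimes D_j=c(D_i\bx D_j)$, which is contractible. Extend this by colimits to a functor from pairs of $n$-globular sets to models. The natural map from $\bx$ to $\otimes$ is bijective below $n$, so pushout-products of monomorphisms for $\otimes$ are cofibrations. By the gluing lemma, applied in one variable and then the other, $A\otimes B$ is contractible for all globular sums $A$ and $B$. Hence $A\otimes B\cong c(A\bx B)$.

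The right-hand side is a functor on $\fG\times\fG$, and we have just seen that it preserves globular sums in each variable. By \cite[Proposition 2.8]{La2} it extends to a functor $\otimes$ on pairs of models that preserves colimits in each variable. This functor is closed by the adjoint functor theorem, and $X\bx Y\to X\otimes Y$ is still bijective below $n$.

Pushout-products of generating cofibrations are cofibrations. The only new case is that of $S^n\to D_n$, whose pushout-products are bijective below $n$. The map $\sigma\otimes D_j$ is a map between contractible models. By induction on $j$ and the gluing lemma, the cofibration $\sigma\otimes S^{j-1}$ is a weak equivalence too. So the pushout-product of $\sigma$ with a generating cofibration is a weak equivalence, and $\otimes$ is a left Quillen bifunctor.

It follows that any iterated $\otimes$-product of globular sums is weakly equivalent to $D_0\otimes\dots\otimes D_0\cong D_0$. Such a product is therefore obtained by applying $c$ to the corresponding $\bx$-product. The associativity, unit and symmetry constraints of $\bx$ thus induce constraints for $\otimes$ on globular sums, satisfying the usual axioms. These extend to all models by colimits. The unit $D_0$ is cofibrant, so (1) implies (2).

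\subsection{The obstruction for $n\geq3$}

Let $n\geq3$, and suppose that a path object functor $P$ has a left adjoint $L$. The mates of $\ev_0$, $\ev_1$ and $\kappa$ are natural maps $i_0,i_1\colon X\to LX$ and $q\colon LX\to X$, with $qi_0=qi_1=1$.

Write $\Pi_1$ for the fundamental groupoid. Since $\Pi_1\kappa$ is an equivalence, there is a unique natural isomorphism $\Pi_1\ev_0\cong\Pi_1\ev_1$ that restricts to the identity along $\Pi_1\kappa$. By uniqueness it is natural in $X$. Restricting it along the unit $X\to PLX$ gives an isomorphism
\[\vartheta\colon\Pi_1i_0\cong\Pi_1i_1\]
of functors $\Pi_1X\to\Pi_1LX$, again natural in $X$. We show that the square provided by $\vartheta$ for a composite of two arrows forces $i_0$ and $i_1$ to agree on objects.

Only cells and instances of dimension at most $2$ will be considered. Since $2<n$, Lemma~\ref{lem:trunc} shows that in these dimensions free models and pushouts are described by Lemma~\ref{lem:normal}, even when $n$ is finite.

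Let $A$ be the free model on $x\xrightarrow{f}y\xrightarrow{g}z$. Let $A_f$ and $A_g$ be its two copies of $D_1$, and let $w\colon x\to z$ be a composite of $f$ and $g$. Let $B$ be the submodel generated by $w$, and $B^0$ the submodel generated by $x$ and $z$. Arities are connected, so $B^0$ is the disjoint union of the submodels generated by $x$ and by $z$. In particular $w$ lies in none of $B^0$, $A_f$ and $A_g$.

In $A$, distinct instances have distinct values, and the generators are not values. We deduce three facts.
\begin{enumerate}
\item[(a)] An instance with value in one of $B^0$, $A_f$, $A_g$ has its input in that submodel. An instance with value in $B\setminus\{w\}$ has its input in $B$.
\item[(b)] $B\cap(A_f\cup A_g)\subset B^0$. Indeed, by (a), a cell of $B\cap A_f$ of positive dimension is the value of an instance with input in $B\cap A_f$. Induction on rank applies, and likewise for $A_g$.
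\item[(c)] The cell $w$ is not the value of an instance with input in $B$. Indeed, by induction on rank, every cell of $B\setminus B^0$ has rank at least that of $w$. Such an input would have to contain one of these cells, whereas values have greater rank than inputs.
\end{enumerate}

Put $Z=LA$. Since $L$ preserves pushouts and split monomorphisms, $Z$ is the pushout of two monomorphisms $Z_f\leftarrow LD_0\to Z_g$, where $Z_f=LA_f$ and $Z_g=LA_g$. The map $q\colon Z\to A$ sends $Z_f$ into $A_f$ and $Z_g$ into $A_g$. Define submodels of $Z$ by
\[V=q^{-1}(B),\qquad V^0=q^{-1}(B^0).\]
Call a cell $v$ of $V$ \emph{composite} if $qv\notin B^0\cup\{w\}$.

\begin{lemma}\label{lem:composite}
In dimensions at most $2$, taking values gives a bijection from the instances whose input lies in $V$ but not in $V^0$ onto the composite cells. For these instances, the value has greater rank in $Z$ than the cells of the input.
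\end{lemma}
\begin{proof}
By (b), a composite cell $v$ lies outside $Z_f\cup Z_g$. By Lemma~\ref{lem:normal}, it is the value of a unique instance $(\rho,b)$ in $Z$, whose input has smaller rank. Since $\rho(qb)=qv$ lies in $B\setminus\{w\}$, fact (a) shows that $b$ lies in $V$. It does not lie in $V^0$, because $v$ does not.

Conversely, if $b$ lies in $V$ but not in $V^0$, then $\rho(qb)$ is not in $B^0$ by (a), and is not $w$ by (c).
\end{proof}

Regard the group $\mathbb Z$ as a one-object groupoid $\mathbf B\mathbb Z$, hence as a $\fG$-model. We define an integer $\lambda(v)$ for each $1$-cell $v$ of $V$. Put $\lambda(i_0w)=1$, and put $\lambda=0$ on $V^0$ and on all other cells over $w$. On composite cells put $\lambda(\rho(b))=\rho(\lambda b)$, by recursion on rank. By Lemma~\ref{lem:composite}, $\lambda$ is well defined and preserves all $1$-dimensional operations.

The function $\lambda$ takes the same value on the source and target of every $2$-cell of $V$. This is clear in $V^0$. Any other $2$-cell is composite, say $\rho(b)$. By induction on rank, $\lambda b$ is a diagram in $\mathbf B\mathbb Z$. The source and target of $\rho$ are $1$-dimensional operations, so they are preserved by $\lambda$, and they agree in $\mathbf B\mathbb Z$. Thus $\lambda$ is a functor $\Pi_1V\to\mathbf B\mathbb Z$.

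By naturality of $q$, the map $Lw\colon LD_1\to Z$ lands in $V$, and $Lx,Lz\colon LD_0\to Z$ land in $V^0$. The naturality square of $\vartheta$ at the generator of $D_1$ therefore gives an equation
\[i_1w\circ\vartheta_x=\vartheta_z\circ i_0w\]
in $\Pi_1V$, where $\vartheta_x$ and $\vartheta_z$ are represented by cells of $V^0$. Applying $\lambda$ gives $\lambda(i_1w)=1$. Since $i_1w$ lies over $w$, this forces $i_1w=i_0w$, and hence $i_1x=i_0x$.

The map $x\colon D_0\to A$ is a split monomorphism, so $i_0=i_1\colon D_0\to LD_0$. This means that $\ev_0$ and $\ev_1$ agree on the $0$-cells of every $PX$. But $(\ev_0,\ev_1)\colon PA\to A\times A$ is a fibration. Lifting the $1$-cell $(1_x,f)$ from $\kappa x$ produces a $0$-cell over $(x,y)$, a contradiction. So (4) implies (1), and Theorem~\ref{thm:threshold} is proved.\qed

\begin{rmk}
The obstruction concerns strict morphisms between models of a coherator. It uses cellularity in an essential way, and says nothing about contractible theories with equations in dimension $2$, such as that of strict groupoids.
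\end{rmk}

\end{document}
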